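# Variance-based sensitivity analysis admits exact bias bounds for both the ATT and the ATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variance-based sensitivity model of Huang and Pimentel limits how much an omitted confounder can add to the variance of inverse propensity weights. Their bias bound and the tighter bound of Chernozhukov et al. both rest on the Cauchy–Schwarz inequality, and no confounder need attain either one. We determine the exact range of the bias for the average treatment effect on the treated (ATT) and the average treatment effect (ATE). The result holds for every observed distribution with square-integrable outcomes and weights, and it allows a second limit on how much outcome variation the confounder explains. For the ATT, the worst confounder is a censored copy of the control outcome. For the ATE, one confounder must serve both arms, which leads to a one-dimensional variational problem. We also give a necessary and sufficient condition for the Cauchy–Schwarz bound to be attained. For the ATE, that bound can be too large by an arbitrarily large factor, even with Gaussian outcomes and weak confounding.

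## 1 Introduction

A sensitivity analysis reports the causal effects that remain possible when confounding is limited in strength. If its bound is not sharp, a study may be judged fragile because of a confounder that cannot exist.

Huang and Pimentel (2022) measure confounding by an $R^2$ for the weights, and their Theorem 3.1 bounds the resulting bias in closed form. Its proof uses only the mean and variance of the error in the weights, and the orthogonality of that error to the observed weights. True weights satisfy more. They are nonnegative, they balance every function of the covariates, and in both arms they derive from a single propensity score.

This paper makes three contributions. First, we give an exact formula for the largest bias (Theorem 3.1). It covers both estimands and all values of the sensitivity parameters, and it requires neither continuous outcomes nor strong overlap.

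Second, we describe the confounders that attain the bound. They are explicit for the ATT (Theorem 3.2). For the ATE they are one-dimensional, and for smooth outcome distributions with no outcome limit they solve a differential equation (Theorem 3.3).

Third, we determine exactly when the existing bounds are attained (Theorem 4.1), and how much is lost for the ATE under weak confounding (Theorem 4.2).

Section 2 gives background, Section 3 derives the sharp bounds, and Section 4 compares them with earlier bounds. Proofs are in the Appendix.

## 2 Background

### 2.1 Set-Up and Notation

We observe $O=(X,Z,Y)\sim P$, with covariates $X\in\mathbb R^d$, a binary treatment $Z$, and outcome $Y=Y(Z)$. Write
$$e=P(Z=1\mid X),\qquad \pi=P(Z=1),\qquad \mu=\mathbb E(Y\mid X,Z),\qquad \sigma^2=\mathbb E(Y-\mu)^2 .$$
For an unobserved variable $U$, write $e^*=P(Z=1\mid X,U)$ and $m=\mathbb E(Y\mid X,U,Z)$.

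Each estimand has a signed weight $\alpha(z,p)$, defined for propensity scores $p$ in an interval $I$. Its second moment is $c(p)=p\,\alpha(1,p)^2+(1-p)\,\alpha(0,p)^2$.

| Estimand $\tau$ | $\alpha(z,p)$ | $I$ | $c(p)$ |
|---|---|---|---|
| ATT | $\frac1\pi\left\{z-(1-z)\frac p{1-p}\right\}$ | $[0,1)$ | $\frac{p}{\pi^2(1-p)}$ |
| ATE | $\frac zp-\frac{1-z}{1-p}$ | $(0,1)$ | $\frac1{p(1-p)}$ |

**Assumption 1 (Ignorability Given the Confounder).** $(Y(0),Y(1))\perp Z\mid X,U$, and $e^*\in I$.

**Assumption 2 (Overlap and Moments).** $0<e<1$, $\mathbb E\,c(e)<\infty$ and $\mathbb EY^2<\infty$.

A *confounder* is any $U$, jointly distributed with $O$, for which $e^*\in I$. Every confounder comes from a causal model satisfying Assumption 1. To see this, draw $Z$, $Y(0)$ and $Y(1)$ independently given $(X,U)$, with $Y(z)$ following the law of $Y$ given $(X,U,Z=z)$. Where $e^*=0$, set $Y(1)=0$.

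Let $\alpha=\alpha(Z,e)$, $\alpha^*=\alpha(Z,e^*)$ and $\Delta=\alpha-\alpha^*$. We measure the strength of $U$ by
$$a_U=\mathbb E\Delta^2,\qquad b_U=\mathbb E(m-\mu)^2 .$$
The weighted estimator targets $\tau_W=\mathbb E(\alpha Y)$, while $\tau=\mathbb E(\alpha^*Y)$ whenever $a_U<\infty$. Bayes' rule gives $\mathbb E(\Delta\mid X,Z)=0$. Therefore $\mathbb E\alpha^{*2}=\mathbb E\alpha^2+a_U$, and
$$\operatorname{Bias}(U):=\tau_W-\tau=\mathbb E\{\Delta\,(m-\mu)\}.\tag{1}$$

For the ATT we also use the mean-one control weights $w=\frac{1-\pi}{\pi}\frac e{1-e}$, with $w^*$ defined likewise from $e^*$. The symbols $\mathbb E_0$, $\operatorname{var}_0$ and $\operatorname{cor}_0$ condition on $Z=0$. Then $\Delta=(1-Z)(w^*-w)/(1-\pi)$.

### 2.2 Related Literature

Huang and Pimentel (2022) show for the ATT that $\operatorname{var}_0(w^*)\le\operatorname{var}_0(w)/(1-R^2)$ implies
$$|\operatorname{Bias}|\le\sqrt{1-\operatorname{cor}_0(w,Y)^2}\,\sqrt{\frac{R^2}{1-R^2}\operatorname{var}_0(Y)\operatorname{var}_0(w)} .\tag{2}$$

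Chernozhukov et al. (2026) establish (1) for general linear functionals and deduce $|\operatorname{Bias}|\le\sqrt{a_Ub_U}$. We call this the *Cauchy–Schwarz bound*. They show that it is sharp in partially linear models with homoskedastic Gaussian residuals, and note that other observed distributions may allow it to be tightened. Wang et al. (2026) and Bach et al. (2026) build on this bound.

The closest sharp result is due to Zhang and Zhao (2022). They bound the mean of one continuous potential outcome under a second-moment constraint on a propensity score ratio, with no limit on $b_U$. They point out that (2) is not sharp, and they leave open whether their bounds for the two arms combine into a sharp bound for the ATE. Jin et al. (2022) and Ishikawa et al. (2023) study related divergence constraints.

In the marginal sensitivity model of Tan (2006), the sharp bounds for the two arms do combine (Dorn and Guo, 2023). Qi and Xiong (2026) show that this can fail when several environments are pooled.

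To our knowledge, sharp variance-based bounds have not previously been given for the ATE, or for either estimand with a limit on $b_U$.

### 2.3 Running Example: A Binary Outcome

Consider the ATE in a study without covariates, in which $Z$ and $Y$ are independent fair coins. Here $\tau_W=0$, $\sigma^2=1/4$ and $\mathbb E\alpha^2=4$. The bias cannot exceed $1/2$ under any confounder, yet the Cauchy–Schwarz bound grows without limit in $a_U$. Section 4.3 computes the exact bound.

## 3 Sharp Bounds under the Variance-Based Sensitivity Model

### 3.1 Defining the Model

**Definition 3.1 (Variance-Based Model with an Outcome Limit).** For $a\ge0$ and $0\le b\le\sigma^2$, let
$$\mathcal M(a,b)=\{U: a_U\le a,\ b_U\le b\},\qquad B(a,b)=\sup_{U\in\mathcal M(a,b)}\operatorname{Bias}(U).$$
Let $B^-(a,b)$ be the same quantity computed for the outcome $-Y$. Write $A=\mathbb E\alpha^2+a$ and $S=\sigma^2-b$.

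Setting $b=\sigma^2$ removes the outcome limit. The model of Huang and Pimentel is the ATT case with
$$b=\sigma^2,\qquad (1-\pi)a=\frac{R^2}{1-R^2}\operatorname{var}_0(w).$$
The model of Chernozhukov et al. has $a=\frac{R^2}{1-R^2}\mathbb E\alpha^2$ and $b=\eta^2\sigma^2$, where $\eta^2$ bounds the partial $R^2$ of the confounder with the outcome.

### 3.2 Sharp Bias Bounds

Take numbers $\lambda>0$ and $\gamma\ge0$, and Borel functions $\phi(x,p)$ and $g(x,z,p)$ that are continuous in $p\in I$. For $\theta=(\lambda,\gamma,\phi,g)$, define
$$\ell_\theta(O)=\inf_{p\in I}\Big[\alpha(Z,p)Y+\underbrace{\lambda\,\alpha(Z,p)^2}_{\text{(a) Variance}}+\underbrace{(Z-p)\,\phi(X,p)}_{\text{(b) Balance}}-\underbrace{\gamma\,\{Y-g(X,Z,p)\}^2}_{\text{(c) Prediction}}\Big].$$
We call $\theta$ a *certificate* if $\ell_\theta$ is integrable, and we put $L(\theta)=\mathbb E\,\ell_\theta-\lambda A+\gamma S$.

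**Theorem 3.1 (Sharp Bias Bounds).** *Under Assumption 2, for either estimand and all $a\ge0$ and $0\le b\le\sigma^2$,*
$$B(a,b)=\tau_W-\sup_\theta L(\theta),\tag{3}$$
*where the supremum is over certificates. The biases of the confounders in $\mathcal M(a,b)$ form exactly the closed interval $[-B^-(a,b),\,B(a,b)]$. Each point of this interval is attained by a confounder with $a_U=a$ and $b_U=b$.*

The three labelled terms correspond to three facts about the true propensity score. The theorem says that no further fact can narrow the bounds.

**Variance.** The true weights have second moment at most $A$.

**Balance.** The residual $Z-e^*$ is orthogonal to every function of $X$ and of $e^*$ itself. The dependence on $e^*$ is what ties the two arms together.

**Prediction.** No function of $(X,Z,e^*)$ predicts $Y$ with mean squared error below $S$.

### 3.3 The Worst Confounder for the ATT

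Put $a_0=(1-\pi)a$ and $b_0=b/(1-\pi)$. For $s\in[0,1]$ and Borel functions $\zeta(X)\le h(X)$, define
$$\xi=(1-s)h+s\zeta,\qquad \psi(y)=(1-s^2)(y-h)_+^2+2s(1-s)(h-\zeta)(y-h)_+ .$$

**Theorem 3.2 (Sharp Bound for the ATT).** *For the ATT,*
$$B(a,b)=\inf_{s,\,\zeta\le h}\Big\{\mathbb E_0[w(\xi-Y)]+\sqrt{\mathbb E_0w^2+a_0}\,\sqrt{s^2b_0+s^2\,\mathbb E_0(\mu-\zeta)^2+\mathbb E_0\psi(Y)}\Big\},\tag{4}$$
*where $w\xi$ is required to be integrable. If $b=\sigma^2$, one may take $s=0$. In particular, the sharp replacement for (2) is*
$$\max\operatorname{Bias}=\inf_{\xi}\Big\{\mathbb E_0[w\{\xi(X)-Y\}]+\sqrt{1+\frac{\operatorname{var}_0(w)}{1-R^2}}\ \sqrt{\mathbb E_0\{Y-\xi(X)\}_+^2}\Big\}.\tag{5}$$

*The infimum in (4) may be restricted to the following family, indexed by $k>0$ and $s\in[0,1]$. Given $X$, pool the controls whose outcomes lie below a cutoff $h$, splitting an atom at $h$ if needed. Let $\zeta$ be their mean outcome, with $\zeta=h$ if the pool is empty. Choose the cutoff to solve*
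$$(1-s)\,\mathbb E_0\{(Y-h)_+\mid X\}+s(\mu-\zeta)=w/k .\tag{6}$$
*There is a confounder $U$ with $(m,w^*)=(\zeta,0)$ on the pool and $(m,w^*)=(Y,\,k(Y-\xi))$ on the other controls. It attains $B(a_U,b_U)$.*

The bound therefore needs one scalar equation per covariate value and a search over two numbers. Dropping the positive part in (5) and restricting $\xi$ to affine functions of $w$ recovers (2).

Formula (5) is the ATT counterpart of Proposition 1 of Zhang and Zhao (2022), and a conditional form of the $\chi^2$ duality used by Duchi and Namkoong (2021). The main addition here is the case $s>0$. Its proof uses a convex majorant, as in the literature on Bayesian persuasion, where censoring rules also arise (Dworczak and Martini, 2019; Kolotilin et al., 2022).

**Remark.** Requiring $e^*>0$ would not change $B(a,b)$, since $w^*$ can be replaced by $(1-\epsilon)w^*+\epsilon w$.

### 3.4 The Worst Confounder for the ATE

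Let $q_z$ be the quantile function of $Y-\mu$ given $X$ and $Z=z$. We suppress dependence on $X$, and take all functions to be jointly Borel.

A *contraction* of $q_z$ is a nondecreasing $\tilde q_z$ with $\int_0^u\tilde q_z\ge\int_0^uq_z$ for all $u\in[0,1]$, and with equality at $u=1$. A *path* is a function $p:(0,1)\to I$ with $\int_0^1p=e$. Its *ranks* are
$$u_1(t)=\frac1e\int_0^tp,\qquad u_0(t)=\frac1{1-e}\int_0^t(1-p).$$
A unit of latent type $t$ is treated with probability $p(t)$, and has rank $u_z(t)$ within arm $z$.

**Theorem 3.3 (Sharp Bound for the ATE).**

*(i) For the ATE,*
$$B(a,b)=\max_{p,\,\tilde q_0,\,\tilde q_1}\ \mathbb E\int_0^1\big\{\tilde q_0(u_0(t))-\tilde q_1(u_1(t))\big\}\,dt,\tag{7}$$
*where the maximum is over paths and contractions with*
$$\mathbb E\int_0^1c(p)\le A,\qquad \mathbb E\int_0^1\{e\,\tilde q_1^2+(1-e)\,\tilde q_0^2\}\le b .$$
*A nondecreasing path attains the maximum. If $b=\sigma^2$, one may take $\tilde q_z=q_z$.*

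*(ii) Suppose that $a>0$, that $b=\sigma^2>0$, and that $q_0$ and $q_1$ are almost surely continuously differentiable on $(0,1)$. Then there exist a constant $\lambda>0$ and a continuously differentiable path with $\mathbb E\int_0^1c(p)=A$ such that, almost surely,*
$$\lambda\,\frac{d}{dt}c'(p(t))=\frac{q_1'(u_1(t))}{e}+\frac{q_0'(u_0(t))}{1-e},\qquad 0<t<1.\tag{8}$$
*Every path with these properties attains $B(a,\sigma^2)$.*

Equation (8) is a second-order equation for $\int_0^tp$, with boundary values $0$ and $e$. Although the objective in (7) need not be concave in $p$, any solution that exhausts the budget is globally optimal.

### 3.5 Constructing Confidence Intervals

Every certificate gives a valid bound, so a poorly fitted certificate loses width but not coverage. Dorn et al. (2021) and Ji et al. (2023) use duality in the same way. We state the result for the lower endpoint of the ATE.

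Fit a certificate $\hat\theta$ on an independent sample. From i.i.d. observations $O_1,\dots,O_n$, compute
$$\hat L=\frac1n\sum_{i=1}^n\ell_{\hat\theta}(O_i)-\hat\lambda\hat A+\hat\gamma\hat S .$$

**Proposition 3.1 (Validity).** *Suppose that $\hat A$ and $\hat S$ are asymptotically linear, with square-integrable influence functions $\iota_A$ and $\iota_S$. Suppose that $(\hat\lambda,\hat\gamma,\ell_{\hat\theta})$ converges in probability in $\mathbb R^2\times L^2(P)$ to some fixed $(\lambda,\gamma,\ell)$, and that $\hat v$ is consistent for $v=\operatorname{var}(\ell-\lambda\iota_A+\gamma\iota_S)>0$. Then, with $z_{1-\epsilon}$ the standard normal quantile,*
$$\liminf_{n\to\infty}P\Big\{\hat L-z_{1-\epsilon}\sqrt{\hat v/n}\le\tau_W-B(a,b)\Big\}\ge1-\epsilon .$$
*If also $L(\hat\theta)\to\sup_\theta L(\theta)$ in probability, the confidence limit converges to the sharp endpoint.*

Without an outcome limit we have $S=0$, so validity needs no correct outcome model. For the ATT, the same argument applies to $\pi\tau$, whose weights do not involve $\pi$. Division by the treated fraction is then a delta-method step.

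### 3.6 Extension: Bounding the Correlation

Researchers may also assume $|\operatorname{cor}(\Delta,m-\mu)|\le\rho$. By (1), the bias is then at most $\rho\sqrt{ab}$. Theorem 3.1 attains every feasible bias with $a_U=a$ and $b_U=b$. The sharp bound in the three-parameter model of Chernozhukov et al. is therefore $\min\{B(a,b),\,\rho\sqrt{ab}\}$.

## 4 Relationship to the Cauchy–Schwarz Bounds

### 4.1 When the Bounds Are Attained

Fix $a>0$ and $0<b\le\sigma^2$. Put $k=\sqrt{a/b}$, $o=e/(1-e)$ and $Q_z(u)=-\int_0^uq_z$. Given $X$, let $\mathcal K$ be the set of $(u,v)\in[0,1]^2$ satisfying
$$\begin{aligned}
&\text{ATT:}&& o\,(u-v)\le\pi k\,Q_0(u);\\
&\text{ATE:}&& o\,(u-v)\le k\,Q_0(u)\quad\text{and}\quad (u-v)/o\le k\,Q_1(v).
\end{aligned}$$
Let $r(u)=\min\{v:(u,v)\in\mathcal K\}$ be its lower boundary, and let
$$\Psi(l)=(1-e+el)\;c\Big(\frac{el}{1-e+el}\Big).$$

**Theorem 4.1 (Attainment Criterion).** *For either estimand, $B(a,b)=\sqrt{ab}$ if and only if*
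$$\mathbb E\int_0^1\Psi(r'(u))\,du\ \ge\ A .\tag{9}$$

Condition (9) depends only on the observed distribution and on $(a,b)$. For the original bound (2), the criterion is simpler.

**Corollary 4.1 (Attainment of the Huang–Pimentel Bound).** *Suppose that $a_0>0$ and $\sigma_0^2:=\mathbb E_0(Y-\mu)^2>0$. The largest bias equals the right side of (2) if and only if, among controls, $\mu$ is an affine function of $w$ and*
$$w+\sqrt{a_0}\,(Y-\mu)/\sigma_0\ge0\quad\text{almost surely.}$$

For example, (2) is never attained when control outcomes are conditionally Gaussian.

### 4.2 The Gap under Weak Confounding

For the ATE, the gap persists in relative terms as confounding vanishes.

**Theorem 4.2 (Exact Leading Constant).** *For the ATE,*
$$\lim_{a\downarrow0}\frac{B(a,\sigma^2)^2}{a}=\mathbb E\left[\frac{e(1-e)}{1-3e(1-e)}\int_0^1\{(1-e)\,q_1(u)+e\,q_0(u)\}^2\,du\right].\tag{10}$$

The Cauchy–Schwarz bound puts $\sigma^2$ in place of this constant. Suppose that $e$ is constant and that both arms have the same residual distribution, as with homoskedastic Gaussian errors. Then
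$$\frac{B(a,\sigma^2)}{\sqrt{a\sigma^2}}\longrightarrow\sqrt{\frac{e(1-e)}{1-3e(1-e)}} .$$
This limit is about $0.55$ at $e=0.2$ and $0.35$ at $e=0.1$, and it tends to zero with $e$. The reason is that a change in the propensity score mainly perturbs the weights of the smaller arm, while $\sigma^2$ mainly comes from the larger arm.

### 4.3 Illustration on the Running Example

**Example 4.1 (Exact Bounds for a Binary Outcome).** In the setting of Section 2.3, let $a=4R^2/(1-R^2)$. Without an outcome limit, the sharp bound is the unique $\beta\in[0,1/2)$ with
$$\frac{\beta^2(1-\beta)}{1-2\beta}=\frac{R^2}{1-R^2}.\tag{11}$$
With $a>0$ and an outcome limit $b=\eta^2/4>0$, the Cauchy–Schwarz bound is attained exactly when $\sqrt{ab}\le(1-\eta^2)/2$.

The table compares the bounds without an outcome limit.

| $R^2$ | Cauchy–Schwarz bound | Sharp bound |
|---|---|---|
| $3/35$ | $0.306$ | $1/4$ |
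| $2/11$ | $0.471$ | $1/3$ |
| $12/37$ | $0.693$ | $2/5$ |

The example also bears on the question of Zhang and Zhao. Impose $\mathbb E(\Delta^2\mid Z=z)\le a$ in each arm, where $0<a\le1$. In either arm alone, $\Delta=\sqrt a\,(2Y-1)$ is feasible and shifts that potential outcome mean by $\sqrt a/4$. The sharp bounds for the two arms thus add to $\sqrt a/2$, which strictly exceeds $\beta$.

Hence these bounds are not simultaneously attainable when both constraints refer to a single propensity score $e^*$. Zhang and Zhao state their constraints given each potential outcome separately, which is a weaker requirement.

## 5 Conclusion

We have found the exact range of the bias under the variance-based sensitivity model, for the ATT and the ATE, with or without a limit on the outcome variation explained. The Cauchy–Schwarz bound is exact on the region (9) and strictly conservative outside it.

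Two limitations remain. For the ATE, the sharp value is in general the solution of a variational problem, and we reduce it to a differential equation only when there is no outcome limit. Also, Proposition 3.1 does not say how quickly an optimal certificate can be learned, so efficient estimation is left open.

## Appendix: Proofs and Derivations

### A.1 Preliminaries

We use three standard facts.

* **(F1)** Let $\tilde q$ and $q$ be integrable quantile functions. Then $\int f(\tilde q)\le\int f(q)$ for all convex $f$ if and only if $\tilde q$ is a contraction of $q$. This is the convex order (Shaked and Shanthikumar, 2007, Section 3.A).
* **(F2)** If one law is below another in convex order, they have a coupling $(M,W)$ with $\mathbb E(W\mid M)=M$ (Strassen, 1965). If the laws depend measurably on a parameter, the coupling can be chosen measurably too (Leskelä and Vihola, 2017).
* **(F3)** Among couplings of two square-integrable laws, the comonotone coupling maximizes the expected product (the Hardy–Littlewood inequality).

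We also use three operations on confounders with $a_U<\infty$.

*Mixing.* Choose between two confounders with an independent coin, and record the coin in $U$. This averages $(\operatorname{Bias},a_U,b_U)$. In particular, $B$ is concave. A constant $U$, called the null confounder, has all three quantities equal to zero.

*Revealing.* In the causal model constructed in Section 2.1, replace $U$ by $(U,Y(0),Y(1))$. This leaves $e^*$ and the bias unchanged, and gives $m=Y$ and $b_U=\sigma^2$.

*Adding noise.* Append to $U$ a binary variable $N$ with $P(N=1\mid O,U)=Z/2+\epsilon(1-Z)$. This leaves $m$ unchanged. The new weight has conditional mean $\alpha^*$ given $(X,U,Z)$, so the bias is unchanged too. The treatment odds are multiplied by $1/(2\epsilon)$ when $N=1$, and by $1/\{2(1-\epsilon)\}$ otherwise. Hence $a_U$ stays finite, and it tends to infinity as $\epsilon\downarrow0$.

**Lemma A.1.** *For either estimand, any path $p$ and contractions $\tilde q_z$ are realized by a confounder $T$, uniform on $(0,1)$ and independent of $X$, with $e^*=p(T)$ and $m-\mu=\tilde q_Z(u_Z(T))$. Given $(X,Z)$, the rank $u_Z(T)$ is uniform.*

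**Proof.** Draw $T$, and then $Z\sim\text{Bernoulli}(p(T))$. The pair $(X,Z)$ has the observed law, and $u_z$ is the continuous distribution function of $T$ given $X$ and $Z=z$. So $\tilde q_Z(u_Z(T))$ has conditional quantile function $\tilde q_Z$. By (F1) and (F2), we can draw $Y-\mu$ with its observed conditional law and with conditional mean $\tilde q_Z(u_Z(T))$ given $(X,T,Z)$. $\square$

### A.2 Theorem 3.1

**Step 1: Every certificate is valid.** Let $a_U<\infty$. Evaluate the bracket defining $\ell_\theta$ at $p=e^*$, and condition on $(X,U)$. The balance term has conditional mean zero, and $g$ has conditional mean squared error at least that of $m$. Taking expectations,
$$L(\theta)\le\tau+\lambda(a_U-a)+\gamma(b_U-b).\tag{12}$$
In particular, $L(\theta)\le\tau$ on $\mathcal M(a,b)$.

**Step 2: A compact formulation.** Let $\mathcal C$ be the set of laws $\Gamma$ of $(O,p)$ with $O\sim P$ and $p\in[0,1]$. It is convex and weakly compact.

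Put $\kappa(z,p)=\{\alpha(z,p)^2+c(p)\}/2$. For $\lambda>0$, $\gamma\ge0$ and bounded, jointly continuous $\phi$ and $g$, put
$$G=\alpha(Z,p)Y+\lambda(\kappa-A)+(Z-p)\phi-\gamma\{(Y-g)^2-S\}.$$
Set $G=\kappa=+\infty$ for $p\notin I$.

Since $\alpha(Z,p) Y\ge-\lambda\alpha(Z,p)^2/4-Y^2/\lambda$, we have $G\ge\lambda\kappa/2-C(1+Y^2)$ for a constant $C$. Moreover, $\kappa\to\infty$ at the endpoints excluded from $I$. Thus $G+C(1+Y^2)$ is nonnegative and lower semicontinuous. Because $\int Y^2d\Gamma$ is constant on $\mathcal C$, the map $\Gamma\mapsto\int G\,d\Gamma$ is lower semicontinuous. It is finite exactly on the convex set $\mathcal C_0=\{\Gamma:\int\kappa\,d\Gamma<\infty\}$.

Let $J(\Gamma)=\sup_G\int G\,d\Gamma$. If $J(\Gamma)<\infty$, then $\Gamma\in\mathcal C_0$ and the following hold.

1. Scaling $\phi$ shows that $\mathbb E_\Gamma(Z\mid X,p)=p$. So $U=p$ is a confounder with $e^*=p$, and $\int\kappa\,d\Gamma=\mathbb E\alpha^{*2}$.
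2. Letting $\lambda\to\infty$ shows that $a_U\le a$.
3. Letting $\gamma\to\infty$ shows that $\int(Y-g)^2d\Gamma\ge S$ for all $g$. Bounded continuous functions are dense in $L^2$, so $b_U\le b$.

Under these conditions $J(\Gamma)=\tau$, as is seen by taking $\gamma=0$ and $\lambda\downarrow0$. The choice $p=e$ satisfies them. Since $J$ is lower semicontinuous, it attains a finite minimum $\tau_-$, and $\tau_-$ is the effect under some confounder in $\mathcal M(a,b)$.

**Step 3: There is no duality gap.** We use the usual minimax argument (Fan, 1953). Fix $t<\tau_-$. The open sets $\{\Gamma:\int G\,d\Gamma>t\}$ cover $\mathcal C$, so those of finitely many $G_1,\dots,G_n$ do.

The vectors $(\int G_j\,d\Gamma)_{j\le n}$ with $\Gamma\in\mathcal C_0$ form a convex set disjoint from $(-\infty,t]^n$. Separating these two sets gives a probability vector $(\omega_j)$ with $\sum_j\omega_j\int G_j\,d\Gamma\ge t$ on $\mathcal C_0$.

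Form $G$ from the $\omega$-averages of $\lambda_j$, $\gamma_j$ and $\phi_j$, with $g=\sum_j\omega_j\gamma_jg_j/\gamma$ (and $g=0$ if $\gamma=0$). Convexity of the square gives $G\ge\sum_j\omega_jG_j$. Hence $\int G\,d\Gamma\ge t$ on all of $\mathcal C$.

Now choose $p$, as a function of $O$, to minimize $G$ over the first $i$ rationals in $I$, and let $i\to\infty$. The minima decrease to $\inf_pG$, which lies between $-C(1+Y^2)$ and the integrable function $G(O,1/2)$. Therefore $\mathbb E\inf_pG\ge t$.

Finally,
$$\kappa(z,p)=\alpha(z,p)^2-\tfrac12(z-p)\{\alpha(1,p)^2-\alpha(0,p)^2\}.$$
Absorbing the last term into $\phi$ shows that $\mathbb E\inf_pG=L(\theta)$ for a certificate $\theta$. So $\sup_\theta L(\theta)\ge\tau_-$. Together with Step 1, this proves (3) and shows that $B(a,b)$ is attained.

**Step 4: The whole interval is attained.** Applying the result to $-Y$ gives the other endpoint, and mixing gives the points in between. Mixing a confounder with its revealed version raises $b_U$ to $b$. Mixing the result with a noisy version of itself then raises $a_U$ to $a$. Neither step changes the bias. $\square$

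We record a consequence for later use. Let
$$V(\lambda,\gamma)=\sup_{U:\,a_U<\infty}\{\operatorname{Bias}(U)-\lambda a_U-\gamma b_U\}.$$
By definition $B(a,b)\le\lambda a+\gamma b+V(\lambda,\gamma)$. By (12), the right side is at most $\tau_W-L(\theta)$ for any certificate with these multipliers. Hence (3) gives
$$B(a,b)=\inf_{\lambda>0,\,\gamma\ge0}\{\lambda a+\gamma b+V(\lambda,\gamma)\}.\tag{13}$$

### A.3 Theorem 3.2

In (13), write $\lambda=(1-\pi)/(2k)$ and $\gamma=ks^2/\{2(1-\pi)\}$, so that $4\lambda\gamma=s^2$. For $s\ge1$, the Cauchy–Schwarz bound gives $V=0$, so it suffices to consider $s\le1$. If $b=\sigma^2$, then $\gamma b+V(\lambda,\gamma)\ge V(\lambda,0)$, so $s=0$ suffices.

**Step 1: An upper bound on $V$.** The function $\psi$ is convex, and
$$(y-\xi)_+^2\le s^2(y-\zeta)^2+\psi(y).\tag{14}$$
For $y\ge h$, expanding $y-\xi=(y-h)+s(h-\zeta)$ gives equality. For $y<h$, the inequality follows from $y-\xi=(1-s)(y-h)+s(y-\zeta)\le s(y-\zeta)$. Equality also holds at $y=\zeta$.

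Since $w^*\ge0$, we have $w^*(m-\xi)-w^{*2}/(2k)\le\frac k2(m-\xi)_+^2$, with equality when $w^*=k(m-\xi)_+$. Combine this with (14), the identity $\mathbb E_0(w^*\mid X)=w$, and Jensen's inequality for $\psi$. The result is
$$\begin{aligned}
&\mathbb E_0\Big[(w^*-w)m-\frac{(w^*-w)^2}{2k}-\frac{ks^2}2(m-\mu)^2\,\Big|\,X\Big]\\
&\qquad\le w(\xi-\mu)+\frac{w^2}{2k}+\frac k2\Big[s^2(\mu-\zeta)^2+\mathbb E_0\{\psi(Y)\mid X\}\Big].
\end{aligned}\tag{15}$$
Because $b_U\ge(1-\pi)\,\mathbb E_0(m-\mu)^2$, averaging over $X$ gives
$$\lambda a+\gamma b+V\le\mathbb E_0[w(\xi-Y)]+\frac{\mathbb E_0w^2+a_0}{2k}+\frac k2\Big[s^2b_0+s^2\mathbb E_0(\mu-\zeta)^2+\mathbb E_0\psi(Y)\Big].\tag{16}$$

**Step 2: Equation (6) has a solution.** Let $F$ be the distribution function of $Y$ given $X$ and $Z=0$. A cutoff is a pair $(h,u)$ with $F(h-)\le u\le F(h)$, where $u$ is the pooled fraction. Then $\zeta=u^{-1}\int_0^uF^{-1}\le h$ if $u>0$, and $\zeta=h$ if $u=0$.

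The sum $h+u$ parametrizes these pairs by the real line. Each of $h$, $u$ and $\zeta$ is continuous in this parameter and Borel in $X$. The left side of (6) is at least $\mu-h$, so it tends to infinity as $h\to-\infty$. It tends to zero as $h\to\infty$. Since $w>0$, there is a smallest root, and this root is Borel in $X$.

**Step 3: Equality in (16).** Among controls, write $Y=F^{-1}(T)$ with $T$ uniform, and set $U=\max(T,u)$. Then $m=\zeta$ on the pool $\{T\le u\}$, and $m=Y\ge h$ elsewhere. Define
$$w^*=k(m-\xi)_+=k\{(1-s)(Y-h)_++s(m-\zeta)\}.$$
By (6), $\mathbb E_0(w^*\mid X)=w$.

Among the treated, draw $U$ independently of $Y$ given $X$, with density $w^*/w$ relative to its law among controls. By Bayes' rule, $U$ is a confounder with weights $w^*$. It has $b_U=(1-\pi)\,\mathbb E_0(m-\mu)^2$. Also $\psi(m)=\psi(Y)$ among controls, so (15) holds with equality.

It remains to check integrability. The null confounder shows that the right side of (15) is nonnegative. So the left side is nonnegative for our $U$, and Cauchy–Schwarz gives $\operatorname{var}_0(w^*\mid X)\le4k^2\operatorname{var}_0(Y\mid X)$. Hence $a_U<\infty$, and $w\xi=\mathbb E_0(w^*m-w^{*2}/k\mid X)$ is integrable.

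Thus (16) is an equality for this cutoff, and $U$ attains $V$. It therefore attains $B(a_U,b_U)$. Substituting (16) into (13) and minimizing over $k$ gives (4). Formula (5) follows because, in the model of Huang and Pimentel, $\mathbb E_0w^2+a_0=1+\operatorname{var}_0(w)/(1-R^2)$. $\square$

### A.4 Theorem 3.3

**Part (i).** The confounder of Lemma A.1 has $\mathbb E\alpha^{*2}=\mathbb E\int c(p)$ and $b_U=\mathbb E\int\{e\tilde q_1^2+(1-e)\tilde q_0^2\}$. By (1), its bias is
$$\mathbb E\int_0^1(p-e)\Big\{\frac{\tilde q_1(u_1)}e+\frac{\tilde q_0(u_0)}{1-e}\Big\}dt.\tag{17}$$
This equals the objective in (7), because $\int p\,\tilde q_1(u_1)\,dt=\int(1-p)\,\tilde q_0(u_0)\,dt=0$. So the right side of (7) is at most $B(a,b)$.

Conversely, take a confounder attaining $B(a,b)$, and reveal it first if $b=\sigma^2$. Let $p$ be the quantile function of $e^*$ given $X$. Let $\tilde q_z$ be the quantile function of $m-\mu$ given $X$ and $Z=z$. It is a contraction of $q_z$, by Jensen's inequality and (F1).

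The confounder that Lemma A.1 builds from these has the same laws of $\Delta$ and of $m-\mu$ given $(X,Z)$ as the original. In both arms $\Delta$ increases with $e^*$, so the two variables are now comonotone. By (F3), the bias has not decreased.

**Part (ii), existence.** The concave nondecreasing function $B(\cdot,\sigma^2)$ has a supergradient $\lambda\ge0$ at $a$. The nondecreasing maximizer $p$ from part (i) therefore satisfies $\lambda\{\mathbb E\int c(p)-A\}=0$. It also maximizes $\mathbb E\,\Phi(p)$ among paths with $\mathbb E\int c(p)<\infty$, where
$$\Phi(p)=\int_0^1\{q_0(u_0)-q_1(u_1)-\lambda c(p)\}\,dt .$$

Being monotone, $p$ is bounded away from $0$ and $1$ on compact subintervals of $(0,1)$. So, for fixed $X$ and $\varphi\in C_c^1(0,1)$, the function $p+\epsilon\varphi'$ is a path when $|\epsilon|$ is small.

Let $\varphi$ range over a countable dense family and $\epsilon$ over the rationals. Almost surely, none of these perturbations is a path with larger $\Phi$. Otherwise, applying one of them on a set of positive probability where its added cost is bounded would increase $\mathbb E\,\Phi$. Differentiating at $\epsilon=0$ gives
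$$\int_0^1\Big[\Big\{\frac{q_1'(u_1)}e+\frac{q_0'(u_0)}{1-e}\Big\}\varphi+\lambda c'(p)\varphi'\Big]dt=0 .$$

If $\lambda=0$, this forces $q_0'=q_1'=0$, which contradicts $\sigma^2>0$. Hence $\lambda>0$ and $\mathbb E\int c(p)=A$. The display is the weak form of (8), whose right side is continuous. Since $c''>0$, the path is continuously differentiable and (8) holds.

**Part (ii), optimality.** Let $p$ have the stated properties, and fix $X$. By (8), $p$ is nondecreasing. With $y_z(t)=q_z(u_z(t))$, equation (8) reads
$$\lambda c''(p)\,p'=\frac{y_1'}p+\frac{y_0'}{1-p}.$$
Define
$$f_1=y_0-y_1-\lambda\{c(p)+(1-p)c'(p)\},\qquad f_0=y_0-y_1-\lambda\{c(p)-p\,c'(p)\}.$$
Differentiation gives $f_1'=-y_1'/p$ and $f_0'=y_0'/(1-p)$. We claim that, for all $t_0,t_1,\nu\in(0,1)$,
$$y_0(t_0)-y_1(t_1)-\lambda c(\nu)\le\nu f_1(t_1)+(1-\nu)f_0(t_0).\tag{18}$$

Put $D_1=\nu f_1+y_1$ and $D_0=(1-\nu)f_0-y_0$. Then
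$$D_1'=\frac{y_1'}{p}\,(p-\nu),\qquad D_0'=\frac{y_0'}{1-p}\,(p-\nu).$$
Both derivatives are nonnegative multiples of the nondecreasing function $p-\nu$. So $D_0$ and $D_1$ have a common minimizer on the closed interval between $t_0$ and $t_1$. At that point, convexity of $c$ gives
$$D_0+D_1=-\lambda\{c(p)+(\nu-p)c'(p)\}\ge-\lambda c(\nu).$$
This proves (18).

Let $\hat p$ be any feasible path, with ranks $\hat u_z$. Apply (18) with $\nu=\hat p(t)$ and $t_z=u_z^{-1}(\hat u_z(t))$, and integrate over $t$. Changing variables,
$$\Phi(\hat p)\le e\int_0^1f_1\circ u_1^{-1}+(1-e)\int_0^1f_0\circ u_0^{-1}=\int_0^1\{pf_1+(1-p)f_0\}\,dt=\Phi(p).$$
These integrals converge absolutely, since $p(1-p)|c'(p)|\le c(p)$ and, by Cauchy–Schwarz, $\int|y_z|<\infty$. Now average over $X$ and use $\mathbb E\int c(\hat p)\le A=\mathbb E\int c(p)$. The bias of $\hat p$ is at most that of $p$. $\square$

### A.5 Proposition 3.1

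Let $P_n$ be the empirical law. Chebyshev's inequality, applied conditionally on the fitting sample, gives $(P_n-P)(\ell_{\hat\theta}-\ell)=o_p(n^{-1/2})$. Hence
$$\hat L-L(\hat\theta)=(P_n-P)(\ell-\lambda\iota_A+\gamma\iota_S)+o_p(n^{-1/2}).$$
Theorem 3.1 gives $L(\hat\theta)\le\sup_\theta L(\theta)=\tau_W-B(a,b)$. Both claims now follow from the central limit theorem and Slutsky's lemma. $\square$

### A.6 Theorem 4.1 and Corollary 4.1

**Proof of Theorem 4.1.** We compare confounders through their rank curves, as in Blackwell's (1953) comparison of two-state experiments.

Call a nondecreasing path *aligned* if, given $(X,Z)$, the law it induces for $\Delta/k$ is below that of $Y-\mu$ in convex order. Write $\Delta_z=\alpha(z,e)-\alpha(z,p)$. The identity $t=eu_1+(1-e)u_0$ gives $\int_0^t(p-e)=-e(1-e)(u_0-u_1)$. For the ATE, it follows that
$$\int_0^t\Delta_0\,du_0=-o\,(u_0-u_1),\qquad\int_0^t\Delta_1\,du_1=-(u_0-u_1)/o .$$
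For the ATT, the two integrals are $-o\,(u_0-u_1)/\pi$ and $0$. By (F1), a nondecreasing path is aligned exactly when its curve $(u_0(t),u_1(t))$ stays in $\mathcal K$.

This curve is the graph of a convex function $r_p$ from $(0,0)$ to $(1,1)$, with slope $p/\{o(1-p)\}$. A change of variables gives $\int c(p)\,dt=\int\Psi(r_p')\,du$. The function $\Psi$ is convex, being a perspective of $c$.

Each $Q_z$ is continuous, concave and zero at both endpoints. So $\mathcal K$ is closed and convex, and it contains the diagonal. Hence $r$ is continuous, convex and nondecreasing, with $r(0)=0$ and $r(1)=1$. For the ATE, $Q_1(0)=0$ also forces $r(u)>0$ for $u>0$, so that $r'>0$. Thus $r$ is itself the curve of an aligned path, namely
$$p=\frac{e\,r'(u)}{1-e+e\,r'(u)}\in I\qquad\text{at }t=(1-e)u+e\,r(u).$$

*Necessity.* Suppose that $B(a,b)=\sqrt{ab}$. The bound is attained, so equality in Cauchy–Schwarz gives a confounder with $a_U=a$ and $\Delta=k(m-\mu)$. The conditional quantile function $p$ of its propensity score is aligned, by Jensen's inequality. So $r_p\ge r$, which says that $r_p'$ is a contraction of $r'$. By (F1),
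$$A=\mathbb E\int\Psi(r_p')\le\mathbb E\int\Psi(r').$$

*Sufficiency.* Apply Lemma A.1 to the path of $r$, taking $\tilde q_z$ to be the conditional quantile function of $\Delta/k$. This gives a confounder with $\Delta=k(m-\mu)$, so $a_U=k^2b_U<\infty$. By (9), $a_U\ge a$. Use this confounder with probability $a/a_U$, and the null confounder otherwise. The mixture has strengths $(a,b)$ and bias $kb=\sqrt{ab}$. $\square$

**Proof of Corollary 4.1.** We have
$$\mathbb E_0\{(w^*-w)(Y-\mu)\}\le\sqrt{a_0\sigma_0^2}\le\sqrt{a_0\operatorname{var}_0(Y)\{1-\operatorname{cor}_0(w,Y)^2\}},$$
and the last expression is the right side of (2).

The second inequality compares the best predictor of $Y$ from $X$ with the best predictor that is affine in $w$. It is an equality exactly when $\mu$ is affine in $w$, a condition that also appears in Wang et al. (2026).

The first inequality is an equality exactly when $w^*=w+\sqrt{a_0}\,(Y-\mu)/\sigma_0$, so this quantity must be nonnegative. If it is, take $U=Y$ among controls and construct the treated arm as in Step 3 of Section A.3. Since the largest bias is attained, the corollary follows. $\square$

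### A.7 Theorem 4.2

Norms and almost-everywhere statements refer to $P_X\otimes dt$. For a path $p$, define
$$\omega_p=\frac1{pe^2}+\frac1{(1-p)(1-e)^2},\qquad H_p=\frac{q_1(u_1)}e+\frac{q_0(u_0)}{1-e},\qquad W_p=p\,q_1(u_1)^2+(1-p)\,q_0(u_0)^2 .$$
The subscript $e$ denotes the constant path. Then $a_U=\|(p-e)\sqrt{\omega_p}\|_2^2$, and by (17) the bias is $\mathbb E\int(p-e)H_p$. Cauchy–Schwarz gives $H_p^2/\omega_p\le W_p$. Also $\mathbb E\int W_p=\sigma^2$ for every path.

Suppose that $p_n\to e$ almost everywhere. Then both ranks converge to $t$. Monotone functions are continuous almost everywhere, so $H_{p_n}\to H_e$ and $W_{p_n}\to W_e$ almost everywhere. By Scheffé's lemma, the $W_{p_n}$ are uniformly integrable. Therefore
$$H_{p_n}/\sqrt{\omega_{p_n}}\to H_e/\sqrt{\omega_e}\quad\text{in }L^2.\tag{19}$$

*Upper bound.* Let $a_n\downarrow0$, and let $p_n$ be maximizing paths. Since $\omega_p\ge1$, we have $p_n\to e$ in $L^2$. So every subsequence has a further subsequence along which (19) holds. Cauchy–Schwarz gives $B(a_n,\sigma^2)\le\sqrt{a_n}\,\|H_{p_n}/\sqrt{\omega_{p_n}}\|_2$. Hence
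$$\limsup_{a\downarrow0}B(a,\sigma^2)/\sqrt a\le\|H_e/\sqrt{\omega_e}\|_2 .$$

*Lower bound.* Let $\delta(X,t)$ be bounded and nonzero, with $\int\delta\,dt=0$, and supported where $e$ lies in a compact subset of $(0,1)$. For small $\epsilon>0$, the function $e+\epsilon\delta$ is a path. Its strength $a_U$ is continuous in $\epsilon$, and $a_U/\epsilon^2\to\|\delta\sqrt{\omega_e}\|_2^2$. By (19), its bias divided by $\epsilon$ tends to $\mathbb E\int\delta H_e$. Thus
$$\liminf_{a\downarrow0}\frac{B(a,\sigma^2)}{\sqrt a}\ge\frac{\mathbb E\int\delta H_e}{\|\delta\sqrt{\omega_e}\|_2}.$$
Since $\int H_e\,dt=0$, truncating and recentering $H_e/\omega_e$ gives such functions with $\delta\sqrt{\omega_e}\to H_e/\sqrt{\omega_e}$ in $L^2$. The lower bound therefore matches the upper bound.

Substituting $\omega_e=\{1-3e(1-e)\}/\{e(1-e)\}^3$ into $\|H_e/\sqrt{\omega_e}\|_2^2$ gives (10). $\square$

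### A.8 Example 4.1

Here $q_z$ jumps from $-1/2$ to $1/2$ at rank $1/2$. By (7), a path has bias $\beta=t_1-t_0$, where $t_z=u_z^{-1}(1/2)$.

Suppose that $\beta>0$. The (treated, control) masses of $[0,t_0]$, $[t_0,t_1]$ and $[t_1,1]$ have the form
$$(i,\tfrac14),\qquad(\tfrac14-i,\ \tfrac14-j),\qquad(\tfrac14,j),\qquad\text{with } i+j=\tfrac12-\beta .$$
By Jensen's inequality, an interval with masses $(n_1,n_0)$ contributes at least $(n_1+n_0)^3/(n_1n_0)$ to $\int c(p)$, with equality when $p$ is constant there. The sum of the three contributions is convex and symmetric in $(i,j)$, so it is smallest at $i=j$. Its minimum is
$$\frac{4(1-\beta)^3}{1-2\beta}+4\beta=4+\frac{4\beta^2(1-\beta)}{1-2\beta}.$$
This increases from $4$ to infinity on $[0,1/2)$. Setting it equal to $A=4+a$ gives (11).

For the second claim, $o=1$ and $Q_z(u)=\min(u,1-u)/2$. With $l=1+k/2$, this gives $r(u)=\max\{u/l,\ 1-l(1-u)\}$ and $\int\Psi(r')=(1+l)^2/l$. Condition (9) becomes $(l-1)^2/l\ge a$. Substituting $k=\sqrt{a/b}$ turns this into $4b+2\sqrt{ab}\le1$, which is the stated condition. $\square$
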